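\documentclass[12pt,aps,amssymb,tightenlines]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{The Linet--Tian and Krasi\'nski vacua that are generated by a rotating perfect fluid can be determined exactly.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gleiser has shown that the Linet--Tian metrics belong to Krasi\'nski's family of rigidly rotating perfect fluid solutions, as members that contain no matter. Here we determine which of the matter-free members are the exterior field of an actual fluid of that family. For every cosmological constant $\Lambda$, and for real, double and complex roots of Krasi\'nski's polynomial, we give necessary and sufficient conditions for a cylinder in the vacuum to be the surface of a regular rotating fluid. Necessity uses only non-negative pressure and the null energy condition. The sources that prove sufficiency obey the dominant energy condition and a causal barotropic equation of state. For the Linet--Tian metric with mass parameter $\sigma$, cut at the radial coordinate $y_0$, the conditions are $0<\sigma<1/2$, $\sigma\neq1/4$ and $\Lambda y_0<3\sigma/(1-2\sigma+4\sigma^2)$.
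\end{abstract}

\pacs{04.20.Jb}

\maketitle

\section{Introduction}

Linet \cite{linet} and Tian \cite{tian} extended the Levi-Civita metric to a cosmological constant $\Lambda$ of either sign. With the radial coordinate of \cite{gleiser} their solution reads
\begin{equation}\label{LT}
ds^2=\frac{dy^2}{3y(1-\Lambda y)}-f_t\,dt^2+f_\phi\,d\phi^2+f_z\,dz^2,
\qquad f_i=y^{k_i}(1-\Lambda y)^{2/3-k_i},
\end{equation}
where $y>0$, $\Lambda y<1$ and $\sum k_i=\sum k_i^2=1$. The exponents are given by one parameter $\sigma\in\mathbb{R}\cup\{\infty\}$,
\begin{equation}\label{sigma}
(k_t,k_\phi,k_z)=\frac{\big(2\sigma,\;1-2\sigma,\;2\sigma(2\sigma-1)\big)}{1-2\sigma+4\sigma^2}.
\end{equation}
The value $\Lambda=0$ is allowed throughout. We use the signature $(-,+,+,+)$ and units in which $G_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}$.

Krasi\'nski \cite{kras1,kras2} wrote the stationary, cylindrically symmetric, rigidly rotating perfect fluids in the form
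\begin{equation}\label{Kr}
ds^2=\frac{-(dx_0+x\,dx_1)^2+V\,dx_1^2+VE\,dx_3^2}{v^{2/3}}+\frac{E\,dx^2}{c^2v^2},
\qquad E=\exp\left(-\int\frac{x\,dx}{V}\right),
\end{equation}
with $c$ constant and $V$, $v$ functions of $x$. The sum $\epsilon+p$ of density and pressure is proportional to $2-d^2V/dx^2$, so the $\Lambda$-vacua have $V=(x-q_1)(x-q_2)$. Gleiser \cite{gleiser} gave an explicit change of coordinates that identifies (\ref{LT}) with the case of real and distinct roots $q_1,q_2$. The local geometry in all three cases, of distinct real, double and complex roots, is known from the work of MacCallum and Santos \cite{MS}; see also \cite{DT} and the review \cite{review}.

This inclusion involves no matter, since $\epsilon+p=0$ on both sides of it. It does not tell us whether a given Linet--Tian or Krasi\'nski vacuum is produced by a rotating fluid. Mena and Nat\'ario \cite{MN} proved that a given fluid (\ref{Kr}) can be matched to a unique $\Lambda$-vacuum. The inverse problem, that of finding which vacua arise in this way, has to our knowledge been treated only through particular sources. The rotating ones include van Stockum's dust \cite{stockum}, a G\"odel cylinder \cite{BSM}, and the families in \cite{ivanov,celerier}. Static sources of (\ref{LT}) include shells \cite{ZB}, a part of the Einstein universe \cite{GP}, and conformally flat fluids \cite{brito}. For static fluids with $\Lambda=0$, sources are known for $0<\sigma<1/2$ \cite{philbin}, and Bi\v{c}\'ak, Ledvinka, Schmidt and \v{Z}ofka proved the bound $\sigma<1/2$ \cite{BLSZ}. In this note we solve the inverse problem for rotating fluids, for all $\Lambda$ and all types of roots.

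The metrics (\ref{LT}) and (\ref{Kr}) are both of the form
\begin{equation}\label{lewis}
ds^2=dr^2+h_{ab}(r)\,dx^adx^b+C(r)^2dz^2,\qquad (x^a)=(t,\phi),
\end{equation}
with $h$ Lorentzian. Let $\Sigma$ be a hypersurface $r=\mathrm{const}$, with normal $\partial_r$. Its extrinsic curvature $K$ consists of the block $L=\frac12h^{-1}h'$, with eigenvalues $\lambda_1,\lambda_2$, and of the eigenvalue $\zeta=C'/C$. A prime denotes $d/dr$.

By a \emph{rotating cylinder} we mean a metric
\begin{equation}\label{cyl}
ds^2=-A^2(dt+w\,d\phi)^2+dr^2+B^2d\phi^2+C^2dz^2,\qquad 0\le r\le R,
\end{equation}
that solves Einstein's equations for a perfect fluid with velocity $A^{-1}\partial_t$. It is $C^1$ and piecewise smooth, $\phi$ has period $2\pi$, and $A,B,C$ are positive for $r>0$. It is smooth at the axis $r=0$, where $A=C=B'=1$ and $B=w=w'=0$. We require that $w\not\equiv0$, that $p(R)=0$, and that $\epsilon+p$ does not vanish identically on any interval $(R-\delta,R)$.

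Such a cylinder is a \emph{source} for a hypersurface $\Sigma$ of a $\Lambda$-vacuum (\ref{lewis}) if the induced metrics and extrinsic curvatures of $r=R$ and $\Sigma$ agree after a linear change of $(t,\phi)$ and a rescaling of $z$. These are the Darmois conditions. The exterior is the side of $\Sigma$ to which the normal points, and it inherits its periodic identification from the source.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\Lambda\in\mathbb{R}$. If $\Sigma$ has a source with $p\ge0$ and $\epsilon+p\ge0$, then:}
\begin{itemize}
\item[(a)] $\mathrm{Re}\,\lambda_1>\zeta$ \emph{and} $\mathrm{Re}\,\lambda_2>\zeta$;
\item[(b)] \emph{if $\Lambda\le0$, then} $\lambda_1+\lambda_2>2\sqrt{-\Lambda/3}$;
\item[(c)] \emph{if $L$ has a timelike eigenvector, then its eigenvalue $\lambda_t$ is positive and $\lambda_1\neq\lambda_2$.}
\end{itemize}
\emph{Conversely, if} (a), (b) \emph{and} (c) \emph{hold, then $\Sigma$ has a source whose matter obeys a barotropic equation of state with $\epsilon>p\ge0$ and $d\epsilon/dp\ge1$. For real $\lambda_i$ the source can be taken solid and smooth, with pressure strictly decreasing outwards. For complex $\lambda_i$ it can be taken to be a tube with $\epsilon=p+\mathrm{const}$ around an empty regular cavity.}
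\medskip

After setting up the equations we prove necessity, and then construct the sources separately for real and for complex roots.

\section{The field equations.}

\subsection{The form of the equations.}

In the frame $e_0=A^{-1}\partial_t$, $e_1=B^{-1}(\partial_\phi-w\partial_t)$ of (\ref{cyl}) we have
\begin{equation}\label{L}
L=\begin{pmatrix}\alpha&\beta\\-\beta&\gamma\end{pmatrix},\qquad
\alpha=\frac{A'}{A},\quad\beta=\frac{Aw'}{2B},\quad\gamma=\frac{B'}{B}.
\end{equation}
Thus $\alpha$ is the acceleration of the fluid and $\beta$ its vorticity. We call $X=(\alpha,\beta,\gamma,\zeta)$ the \emph{state}, and write
\[
\tau=\alpha+\gamma,\qquad\theta=\tau+\zeta,\qquad\Omega=ABC,\qquad\nu=\epsilon-p.
\]
In the coordinate basis $R^i{}_j=-(K'+\theta K)^i{}_j$, $G_{ri}=0$ and $G_{rr}=\frac12(\theta^2-\mathrm{tr}K^2)$. The last of these gives
\begin{equation}\label{con}
p=\Lambda+Q(X),\qquad Q=\alpha\gamma+\beta^2+\zeta\tau=\lambda_1\lambda_2+\zeta\tau .
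\end{equation}
Using $e_0'=-\alpha e_0$ and $e_1'=-\gamma e_1-2\beta e_0$, the remaining equations become
\begin{equation}\label{ode}
\begin{aligned}
\alpha'&=-\theta\alpha-2\beta^2+2p-\Lambda+\nu/2, &\qquad \beta'&=-(2\alpha+\zeta)\beta,\\
\gamma'&=-\theta\gamma+2\beta^2-\Lambda-\nu/2, & \zeta'&=-\theta\zeta-\Lambda-\nu/2 .
\end{aligned}
\end{equation}
For any prescribed $\nu(r)$, with $p$ given by (\ref{con}), this is a polynomial system for $X$. Each of its solutions yields a perfect fluid metric (\ref{cyl}) by quadratures. We shall use the scaling property that if $X(r)$ solves (\ref{ode}) with $(\nu,\Lambda)$, then $\rho^{-1}X(r/\rho)$ solves it with $(\nu/\rho^2,\Lambda/\rho^2)$.

Let $N=L-\zeta I$. Direct differentiation gives
\begin{align}
&(\beta A^2C)'=0,\qquad p'=-(\epsilon+p)\alpha,\qquad(\Omega\tau)'=2\Omega(p-\Lambda),\label{id1}\\
&[\Omega(\gamma-\zeta)]'=2\Omega\beta^2,\qquad(\Omega\,\mathrm{tr}N)'=\Omega(\epsilon+p),\qquad
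(\Omega^2\det N)'=\Omega^2(\epsilon+p)(\gamma-\zeta).\label{id2}
\end{align}
In particular, $\beta$ vanishes either everywhere or nowhere.

A boost of $(e_0,e_1)$ with rapidity $\chi$ leaves $\tau$ and $\zeta$ fixed and acts as
\begin{equation}\label{boost}
\gamma-\alpha\pm2\beta\;\longmapsto\;e^{\pm2\chi}(\gamma-\alpha\pm2\beta).
\end{equation}
The reflection $e_1\to-e_1$ reverses $\beta$. To find a source for $\Sigma$ it is enough to produce a rotating cylinder whose surface state is the state of $\Sigma$ in some such frame.

\subsection{The vacuum solutions.}

We first recover the relation between (\ref{cyl}) and (\ref{Kr}), in a form that gives the meaning of the roots. Suppose $\beta\ne0$, and put
\[
c=2\beta A^2C,\qquad V=B^2/A^2,\qquad v=A^{-3},\qquad x=2\Omega(\gamma-\zeta)/c .
\]
By (\ref{id1}) and (\ref{id2}), $c$ is constant and $x'=w'=cV/\Omega$. After adding a multiple of $\phi$ to $t$ we may take $w=x$. Then
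\begin{equation}\label{dict}
\frac{2\Omega}{c}\,N=\begin{pmatrix}x-dV/dx&\sqrt V\\-\sqrt V&x\end{pmatrix}.
\end{equation}
The upper left entry integrates to $C^2=A^2VE$, and $dr=\Omega\,dx/(cV)$ then gives (\ref{Kr}). In vacuum the trace and determinant of (\ref{dict}) are constant, by (\ref{id2}). Hence $V=(x-q_1)(x-q_2)$ with
\begin{equation}\label{roots}
q_i=\frac{2\Omega}{c}\,(\lambda_i-\zeta).
\end{equation}
So the roots are distinct and real, double, or complex exactly when the $\lambda_i$ are. With $c>0$, condition (a) says that both roots have positive real part.

For the metric (\ref{LT}), with the normal towards increasing $y$, the eigenvalues of $K$ are
\begin{equation}\label{LTK}
\lambda_i=\frac{3k_i-2\Lambda y}{2\sqrt{3y(1-\Lambda y)}},\qquad i=t,\phi,z,\qquad\lambda_z=\zeta .
\end{equation}
The $k_i$ are never all equal, so the spacelike directions can be labelled with $k_\phi\ne k_t$. A boosted frame then has $\beta\neq0$, which brings (\ref{LT}) to the form (\ref{Kr}). This is the inclusion of \cite{gleiser,MS}.

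We shall need the following converse of (\ref{LTK}).

\medskip
\noindent$(\ast)$ \emph{Let $\lambda_t,\lambda_\phi,\lambda_z$ be real and not all equal, with $Q=-\Lambda$. If $\Lambda\le0$, assume also that their sum $\theta$ is positive. Then they are given by} (\ref{LTK}) \emph{for some $y$ and $k_i$.}
\medskip

Indeed, $Q=-\Lambda$ is equivalent to $\theta^2=\frac32\sum(\lambda_i-\theta/3)^2-3\Lambda$, so $\theta^2>-3\Lambda$. As $y$ runs over its range, the sum of (\ref{LTK}) decreases from $+\infty$ to $-\infty$ if $\Lambda>0$, and to $\sqrt{-3\Lambda}$ if $\Lambda\le0$. We can therefore choose $y$ to reproduce $\theta$, and define the $k_i$ by (\ref{LTK}). Then $\sum k_i=1$, and $Q=-\Lambda$ gives $\sum k_i^2=1$.

\subsection{Solutions with a regular axis.}\label{axis}

We treat the axis as a regular singular point, as in \cite{RS,BLSZ}. Let $\nu$ be constant, put $b=\theta-1/r$, and regard $p$ as an independent unknown obeying (\ref{id1}). Adding the equations for $\alpha$, $\gamma$ and $\zeta$ gives
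\[
b'+2b/r=-b^2+2p-3\Lambda-\nu/2 .
\]
Thus $U=(\alpha,\zeta,b,\beta,p)$ satisfies $U'+DU/r=F(U)$, with $F$ polynomial and $D=\mathrm{diag}(1,1,2,0,0)$. The solution with central vorticity $\omega$ and central pressure $p_c$ is given by
\begin{equation}
U(r)=(0,0,0,\omega,p_c)+r\int_0^1s^DF(U(sr))\,ds .
\end{equation}
The right side is a contraction on a ball of bounded holomorphic functions in a small disc, locally uniformly in $(p_c,\omega,\nu,\Lambda)$. So there is a unique analytic solution, and it depends continuously on these parameters. The same holds for $\alpha/r$, whose value at the axis is $p_c-\omega^2-\Lambda/2+\nu/4$.

By uniqueness, $\alpha,\zeta,b$ are odd in $r$ and $\beta,p$ are even. Hence $A$, $C$, $B/r$ and $w/r^2$ are even and analytic, and the metric is smooth at the axis. Finally, $Z=\Lambda+Q-p$ obeys $(\Omega^2Z)'=0$ and is bounded at $r=0$. Therefore $Z=0$ and (\ref{con}) holds. We denote the resulting solution of (\ref{ode}) by $X(r;p_c,\omega,\nu,\Lambda)$.

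\section{The necessary conditions.}

Consider a rotating cylinder with $p\ge0$ and $\epsilon+p\ge0$. At the axis $\Omega\sim r$, while $\alpha$, $\beta$, $\zeta$ and $\gamma-1/r$ are bounded. So $\Omega(\gamma-\zeta)$, $\Omega\,\mathrm{tr}N$ and $\Omega\tau$ tend to $1$ there, and $\Omega^2\det N$ tends to $0$.

The three equations (\ref{id2}) show in turn that $\gamma>\zeta$ everywhere, that $\mathrm{tr}N>0$ everywhere, and that $\det N>0$ at $r=R$. A real $2\times2$ matrix with positive trace and determinant has eigenvalues with positive real part. This proves (a).

Let $\Lambda\le0$. Then (\ref{id1}) gives $\tau>0$, which is (b) for $\Lambda=0$. Since $\mathrm{tr}N>0$ means $\zeta<\tau/2$, we also have
\begin{equation}\label{ric}
\tau'=-\tau^2-\zeta\tau+2(p-\Lambda)>-\tfrac32\tau^2-2\Lambda .
\end{equation}
For $\Lambda<0$ the right side vanishes at $\tau=2\sqrt{-\Lambda/3}$. As $\tau$ starts from $+\infty$, it cannot descend to this value. This proves (b).

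Before turning to (c) we note a consequence of (a), (b) and $Q=-\Lambda$ alone. If the $\lambda_i$ are real, then
\begin{equation}\label{pos}
\max(\lambda_1,\lambda_2)>0,\qquad\text{and}\quad\theta>0\ \text{ if }\Lambda\le0 .
\end{equation}
For $\Lambda>0$ the first inequality holds because three non-positive eigenvalues would give $Q\ge0$. For $\Lambda\le0$ it follows from (b). In that case $\theta^2=\lambda_1^2+\lambda_2^2+\zeta^2-2\Lambda>\zeta^2$ and $\theta>\zeta$, which force $\theta>0$.

Now suppose that $L$ has a timelike eigenvector at $r=R$. Then $L$ is diagonalizable, with eigenvalues $\lambda_t$ and $\lambda_\phi$. Since $w\not\equiv0$ we have $\beta\ne0$, so $L$ is not a multiple of the identity and $\lambda_t\neq\lambda_\phi$. If $\lambda_t>\lambda_\phi$, then $\lambda_t>0$ by (\ref{pos}). If $\lambda_t<\lambda_\phi$, the fluid frame is boosted by some $\chi\ne0$ from the eigenframe, and (\ref{boost}) gives
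\begin{equation}\label{alpha}
\alpha=\lambda_t-(\lambda_\phi-\lambda_t)\sinh^2\chi<\lambda_t .
\end{equation}
It remains to see that $\alpha(R)\ge0$. Otherwise (\ref{id1}) would give $p'\ge0$ near $R$. With $p\ge0$ and $p(R)=0$, this forces $p=0$, and then $\epsilon+p=0$, on an interval ending at $R$. That is excluded by the definition of the surface. Hence $\lambda_t>0$, and (c) is proved.

\section{The case of real roots.}

The sources in this case have a small dense core and a tenuous envelope. The core produces the required value of $\sigma$, and the envelope carries the surface out to $\Sigma$. To meet the data on $\Sigma$ exactly we use the Poincar\'e--Miranda theorem \cite{miranda}: a continuous map from a closed box in $\mathbb{R}^n$ to $\mathbb{R}^n$ has a zero if, for each $i$, its $i$-th component is positive on one of the two faces normal to the $i$-th axis and negative on the other.

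\subsection{A static family.}\label{static}

Take $\Lambda=\omega=0$, $p_c>0$ and constant $\nu\ge0$. Put $T=\Omega\alpha$ and $S=-\Omega\zeta$. By (\ref{id2}), $\Omega\gamma=1-S$, and the equations become
\begin{equation}\label{TS}
T'=\Omega(2p+\nu/2),\quad S'=\Omega\nu/2,\quad\Omega'=1+T-2S,\quad\Omega^2p=T(1-2S)-S(1-S),
\end{equation}
with $T=S=\Omega=0$ at the axis. As long as $p\ge0$, the function $T$ is positive and increasing, and so $p\le p_c$. The last equation gives $S<1/2$, and therefore $\Omega$ increases. The first three equations are linear in $(T,S,\Omega)$ with bounded coefficients, so the solution cannot blow up.

For $\nu=1$, $S$ cannot stay below $1/2$ for all $r$. Hence $p$ has a first zero $r=R(p_c)$. The zero is simple, since $p'=-\alpha<0$ there, and so it depends continuously on $p_c$. At that radius
\begin{equation}\label{surf}
\alpha>0,\qquad\gamma>0,\qquad\gamma+\zeta>0,\qquad T=\frac{S(1-S)}{1-2S},\qquad-\frac\zeta\gamma=\frac{S}{1-S}.
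\end{equation}
We call the last quantity $2\sigma(p_c)$, in agreement with (\ref{sigma}), and claim that
\begin{equation}\label{lim}
\lim_{p_c\to0}\sigma(p_c)=0,\qquad\lim_{p_c\to\infty}\sigma(p_c)=\tfrac12 .
\end{equation}

The solution with $p_c=0$ and $\nu=1$ has $p<0$ for small $r>0$. By continuous dependence, $R(p_c)$ and the surface value of $S$ tend to zero with $p_c$. This gives the first limit.

By scaling, the second limit is the same as $\nu\to0$ with $p_c=1$. For $\nu=0$ we have $S=0$ and $\Omega^2p=T$, so $p>0$ for all $r$ and $T'=2T/\Omega$. If $T$ were bounded, $\Omega$ would grow at most linearly and $\ln T$ would diverge. Hence $T$ is unbounded. For small $\nu$, therefore, $T$ exceeds any given number before $p$ vanishes. By (\ref{surf}) the surface value of $S$ tends to $1/2$, which proves (\ref{lim}).

\subsection{The core.}\label{core}

Fix $\sigma_*\in(0,1/2)$, and let $X_*=(k_t,0,k_\phi,k_z)$ be formed with the corresponding exponents (\ref{sigma}). We prove the following.

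\medskip
\noindent$(\ast\ast)$ \emph{Let $(X,\Lambda,\eta)$ be close enough to $(X_*,0,0)$, with $\eta>0$ and $\Lambda+Q(X)>0$. Then $X$ is the state at the outer edge of a smooth solution with a regular axis, in which $\alpha>0$ for $r>0$, $p>0$, and $\nu$ is non-increasing, constant near the axis, and equal to $\eta$ near the edge.}
\medskip

Consider the four-parameter family of states
\begin{equation}
\Psi_\Lambda(p_c,\rho,\omega,s)=\rho^{-1}X\big(R(p_c)+s;\;p_c,\omega,1,\rho^2\Lambda\big).
\end{equation}
By scaling, each of them lies on a regular solution with cosmological constant $\Lambda$ and $\nu=\rho^{-2}$. On the set where $\gamma>0$ and $\gamma+\zeta>0$, which contains $X_*$, a state is determined by
\[
H=(H_1,H_2,H_3,H_4)=(-\zeta/\gamma,\;\gamma,\;\beta,\;Q).
\]
We have $H(X_*)=(2\sigma_*,k_\phi,0,0)$. With $\Lambda=0$, we choose a box of parameters in four steps.

\begin{enumerate}
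\item By (\ref{lim}), take $p_-<p_+$ with $\sigma(p_-)<\sigma_*<\sigma(p_+)$.
\item Take $s_0>0$ so small that the following hold for $\omega=0$, $|s|\le s_0$ and $p_-\le p_c\le p_+$. The solution exists and has $\alpha/r>0$ from the axis to its end point, where $\gamma>0$ and $\gamma+\zeta>0$. Also, $H_1-2\sigma_*$ has the sign $\pm$ at $p_c=p_\pm$, and $H_4$ has the sign $\mp$ at $s=\pm s_0$. None of these conditions depends on $\rho$.
\item Take $\rho_-$ so small and $\rho_+$ so large that $H_2-k_\phi$ has the sign $\mp$ at $\rho=\rho_\pm$, for all the parameters in step 2.
\item Take $\omega_0>0$ so small that all these strict inequalities persist for $|\omega|\le\omega_0$. By (\ref{id1}), $H_3$ has the sign $\pm$ at $\omega=\pm\omega_0$.
\end{enumerate}
Thus $H\circ\Psi_0-H(X_*)$ satisfies the Poincar\'e--Miranda conditions on the box.

We now continue each solution of the family $\Psi_\Lambda$ through a layer of thickness $\delta$, in which $\nu$ decreases smoothly from $\rho^{-2}$ to $\eta$. We use a fixed profile that is constant near both ends. Since $\nu$ is bounded, the layer changes the state by $O(\delta)$, uniformly on the box. The box is compact and all the inequalities are strict, so they persist for small $\Lambda$ and $\delta$, and when $X_*$ is replaced by a nearby $X$. For some point of the box the layer therefore ends exactly at the state $X$.

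This solution has $\alpha>0$ for $r>0$, $\nu>0$, and $p>0$ at its edge. By $p'=-(2p+\nu)\alpha$, the pressure increases inwards and is positive throughout. This proves $(\ast\ast)$.

\subsection{The envelope.}\label{env}

Let $X^0(y)=(\lambda_t,0,\lambda_\phi,\lambda_z)$ be the static state (\ref{LTK}) with $0<\sigma<1/2$, and suppose that $\lambda_t>0$ at $y=y_0$. We show that every state $X$ close enough to $X^0(y_0)$, with $Q(X)=-\Lambda$ and $\beta\ne0$, is the surface state of a rotating cylinder of the kind stated in the Theorem.

The numerator $3k_t-2\Lambda y$ of $\lambda_t$ is positive at $y=0$ and at $y=y_0$. So $\lambda_t>0$ on $(0,y_0]$. Let $\ell=2\sqrt{y_1/3}$. As $y_1\to0$, (\ref{LTK}) gives
\begin{equation}
\big(\ell X^0(y_1),\;\ell^2\Lambda,\;0\big)\longrightarrow(X_*,0,0),
\end{equation}
where $X_*$ corresponds to $\sigma_*=\sigma$. Fix $y_1<y_0$ so small that the left side lies in the interior of the neighbourhood found in $(\ast\ast)$.

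Starting from $X$, integrate (\ref{ode}) inwards with constant $\nu=\eta>0$, through the proper distance that separates $y_0$ from $y_1$ in (\ref{LT}). For $X$ close to $X^0(y_0)$ and small $\eta$, the solution stays close to the static vacuum. In particular $\alpha>0$. The pressure starts from zero and obeys $p'=-(2p+\eta)\alpha$, so it is positive in the interior. At the inner end, after scaling by $\ell$, the hypotheses of $(\ast\ast)$ hold. We can therefore continue the solution smoothly to a regular axis.

In the resulting cylinder $p'<0$ for $r>0$, while $\nu$ is positive, non-increasing in $r$, and constant near the axis. Hence $\nu$ is a smooth, positive, non-decreasing function of $p$. The equation of state $\epsilon=p+\nu(p)$ has $\epsilon>p$ and $d\epsilon/dp\ge1$. The cylinder rotates because $\beta\neq0$ at its surface.

\subsection{Distinct and double roots.}

Let $\Sigma$ satisfy (a), (b) and (c), with real $\lambda_i$. The discriminant of $L$ is
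\[
(\gamma-\alpha+2\beta)(\gamma-\alpha-2\beta).
\]

If it is positive, (\ref{boost}) gives a frame with $\beta=0$, in which the state is $X^0=(\lambda_t,0,\lambda_\phi,\zeta)$. Here $\lambda_t>0$ by (c). Small boosts of this frame give states arbitrarily close to $X^0$ with $\beta\ne0$.

If it vanishes, then exactly one of its factors vanishes, because (c) excludes multiples of the identity. By (\ref{boost}) the other factor can be made arbitrarily small. This gives frames with $\beta\ne0$ whose states are arbitrarily close to $X^0=(\lambda,0,\lambda,\zeta)$, where $\lambda$ is the double eigenvalue. Here $\lambda>0$ by (\ref{pos}).

In both cases (a), (\ref{pos}) and $(\ast)$ show that $X^0$ is a Linet--Tian state with $k_z<k_t$ and $k_z<k_\phi$. By (\ref{sigma}), the differences $k_t-k_z$ and $k_\phi-k_z$ have the signs of $\sigma(1-\sigma)$ and $1-4\sigma^2$. So the two inequalities are equivalent to $0<\sigma<1/2$. Section~\ref{env} now provides the source.

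\section{The case of complex roots.}

Let $\Sigma$ satisfy (a) and (b) with non-real $\lambda_i$, and denote its values of $\tau$ and $\zeta$ by $\tau_*$ and $\zeta_*$. By (a), $\zeta_*<\tau_*/2$. We also have $\tau_*>0$. For $\Lambda\le0$ this follows from (b). For $\Lambda>0$, $\tau_*\le0$ would imply $Q=|\lambda_1|^2+\zeta_*\tau_*>0$, contrary to $Q=-\Lambda$.

A vacuum state with the same $(\tau,\zeta)$ as $\Sigma$ has the same eigenvalues, by (\ref{con}). By (\ref{boost}) and a reflection, both states can be brought to $\alpha=\gamma=\tau_*/2$, $\beta=|\mathrm{Im}\,\lambda_1|$. It is therefore enough to construct a cylinder with $(\tau,\zeta)=(\tau_*,\zeta_*)$ at its surface. We do this by thickening a rotating shell of dust. Such shells have been studied for $\Lambda=0$, for instance in \cite{JM}.

\subsection{The cavity.}

For $\sigma=0$, and a suitable period of $\phi$, the metric (\ref{LT}) has a regular axis at $y=0$. By (\ref{LTK}) it has $\lambda_t=\zeta=a$ and $\lambda_\phi=\tau-a$, where
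\begin{equation}\label{cav}
a=\frac{-\Lambda y}{\sqrt{3y(1-\Lambda y)}},\qquad\tau=\frac{3-4\Lambda y}{2\sqrt{3y(1-\Lambda y)}} .
\end{equation}
These functions satisfy $\tau-a>0$, $\tau-2a>0$ and $a^2-2a\tau-\Lambda=0$. From (\ref{id1}) we find $\tau'=-(\tau-a)(\tau-2a)<0$. Thus $\tau$ decreases from $+\infty$ to $-\infty$ if $\Lambda>0$, and to $2\sqrt{-\Lambda/3}$ if $\Lambda\le0$. By (b) there is a unique $y_*$ with $\tau(y_*)=\tau_*$. Put $a_*=a(y_*)$. We claim that
\begin{equation}\label{two}
\zeta_*<a_*\qquad\text{and}\qquad\zeta_*<3a_* .
\end{equation}

The polynomial $u^2-2\tau_*u-\Lambda$ is decreasing for $u<\tau_*$, and both $a_*$ and $\zeta_*$ lie in this range. It vanishes at $a_*$ and equals $|\lambda_1-\zeta_*|^2>0$ at $\zeta_*$. This gives the first inequality. The discriminant of $L$ is $\tau_*^2+4\zeta_*\tau_*+4\Lambda$, and it is negative. Therefore
\[
\zeta_*<-\frac{\tau_*}4-\frac\Lambda{\tau_*}=3a_*-\frac{(\tau_*+2a_*)^2}{4\tau_*}\le3a_* ,
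\]
which is the second.

Given $y$ and $\chi>0$, choose the Killing vector $\partial_t+\mathrm{const}\cdot\partial_\phi$ that has rapidity $\chi$ at $y$ relative to the static frame. It is timelike between the axis and $y$, because $f_\phi/f_t$ is increasing. In coordinates that corotate with it the cavity has the form (\ref{cyl}), with $w\not\equiv0$. Its state $X_-$ at $y$ has the values (\ref{cav}) of $\tau$ and of $\zeta=a$, and by (\ref{alpha})
\begin{equation}\label{am}
\alpha_-=a-(\tau-2a)\sinh^2\chi .
\end{equation}
By (\ref{two}), the equation $a+2\alpha_-=\zeta_*$ at $y=y_*$ has a solution $\chi_*>0$, and $\alpha_-=(\zeta_*-a_*)/2<0$ there.

\subsection{The wall.}

Let $(y,\chi)$ range over a small closed rectangle around $(y_*,\chi_*)$, on which $\chi>0$ and $\alpha_-<0$. Continue the cavity from its edge $r=r_-$ with constant $\nu=2/\delta$. In the variable $s=(r-r_-)/\delta$, the system (\ref{ode}) reads
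\begin{equation}
\frac{dX}{ds}=(1,0,-1,-1)+\delta\,G(X),
\end{equation}
with a polynomial $G$ that does not depend on $\delta$. As $\delta\to0$, the solution converges to $X_-+s\,(1,0,-1,-1)$, together with its $s$-derivative. The convergence is uniform on the rectangle and on bounded intervals of $s$.

Since $p=0$ at $s=0$, equation (\ref{id1}) integrates to
\begin{equation}
p=\frac1\delta\left(e^{-2\delta I(s)}-1\right),\qquad I(s)=\int_0^s\alpha\,ds .
\end{equation}
On a fixed, sufficiently long interval of $s$, the function $I$ converges in $C^2$ to $\alpha_-s+s^2/2$. For small $\delta$ it is strictly convex, with $I(0)=0$ and a negative slope at $s=0$. So it has exactly one positive zero in that interval. This zero is simple, depends continuously on $(y,\chi)$, and tends uniformly to $-2\alpha_-$. The pressure is positive between the two zeros of $I$, and we place the surface at the second.

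The surface values of $(\tau,\zeta)$ are then continuous functions of $(y,\chi)$. As $\delta\to0$ they converge uniformly to
\begin{equation}
\Phi(y,\chi)=\big(\tau,\;a+2\alpha_-\big)=\big(\tau,\;3a-2(\tau-2a)\sinh^2\chi\big),
\end{equation}
with $a$ and $\tau$ given by (\ref{cav}). We have $\Phi(y_*,\chi_*)=(\tau_*,\zeta_*)$. The first component depends only on $y$ and is strictly decreasing. The second is strictly decreasing in $\chi$.

Choose first the $\chi$-side of the rectangle, and then a sufficiently short $y$-side. Then $\Phi-(\tau_*,\zeta_*)$ satisfies the Poincar\'e--Miranda conditions, and these persist for small $\delta>0$. Hence some tube with $\epsilon=p+2/\delta$ has exactly $(\tau_*,\zeta_*)$ at its outer surface. This completes the proof of the Theorem.

\section{Summary of results.}

Conditions (a), (b) and (c) describe exactly the $\Lambda$-vacuum cylinders that bound a regular, rigidly rotating perfect fluid. The answer is the same whether one asks only for $p\ge0$ and $\epsilon+p\ge0$, or also for the dominant energy condition and a barotropic equation of state whose speed of sound does not exceed that of light.

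For the Linet--Tian metrics, take $z$ along the axis and the exterior on the side $y\ge y_0$. Then (a) is $0<\sigma<1/2$. By (\ref{LTK}), (c) is $\sigma\neq1/4$ together with $2\Lambda y_0<3k_t$. For $\Lambda\le0$, (b) follows from these, because $\lambda_t,\lambda_\phi>0$ and $\zeta<\tau/2$ give $-\Lambda=Q<3\tau^2/4$. Thus \emph{the region $y\ge y_0$ of} (\ref{LT}) \emph{is locally the exterior of a rotating perfect fluid cylinder of either kind if and only if}
\begin{equation}\label{final}
0<\sigma<\frac12,\qquad\sigma\ne\frac14,\qquad\Lambda y_0<\frac{3\sigma}{1-2\sigma+4\sigma^2}.
\end{equation}
The last inequality is a restriction only for $\Lambda>0$ and $\sigma<1/4$. It requires the surface to lie before the maximum of $f_t$. At that maximum $\lambda_t=0$, and this is where the non-rotating dust of \cite{GP} is matched. The value $\sigma=1/4$ is absent because a rotating fluid with $\lambda_1=\lambda_2$ produces one of Krasi\'nski's double root metrics instead. The regions $y\le y_0$ reduce to the previous case for $\Lambda>0$, by $y\to1/\Lambda-y$. For $\Lambda\le0$ they have no source, by (\ref{pos}).

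For complex roots and $\Lambda\ge0$, every hypersurface $r=\mathrm{const}$ has a source on exactly one side. Indeed, $\tau=2\zeta$ would give $Q>0$, so exactly one of the two normals satisfies (a). For $\Lambda=0$ we have $\zeta\tau=-|\lambda_1|^2<0$, and (b) follows from (a). For $\Lambda<0$ condition (b) is an independent and sharp restriction. The states with $\zeta=0$ and $0<\tau<2\sqrt{-\Lambda}$ all have complex roots and satisfy (a), and they have a source if and only if $\tau>2\sqrt{-\Lambda/3}$.

The Theorem fixes the local geometry of the exterior and the position of the surface. It does not prescribe the two further parameters that describe the periodic identification \cite{MS}, and we have not determined their range. Nor have we determined which exteriors with complex roots also admit a solid source with decreasing pressure.

\begin{thebibliography}{99}
\bibitem{linet} B. Linet, J. Math. Phys. {\bf 27}, 1817 (1986).
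\bibitem{tian} Q. Tian, Phys. Rev. D {\bf 33}, 3549 (1986).
\bibitem{gleiser} R. J. Gleiser, arXiv:2107.04889. The exponents $p_i$ of that paper are $2k_i-2/3$, and its roots $p_0,q_0$ are our $q_1,q_2$.
\bibitem{kras1} A. Krasi\'nski, Acta Phys. Polon. B {\bf 6}, 223 (1975); J. Math. Phys. {\bf 16}, 125 (1975).
\bibitem{kras2} A. Krasi\'nski, Rep. Math. Phys. {\bf 14}, 225 (1978).
\bibitem{MS} M. A. H. MacCallum and N. O. Santos, Class. Quantum Grav. {\bf 15}, 1627 (1998), gr-qc/9712028.
\bibitem{DT} M. Dunajski and P. Tod, arXiv:1609.02747.
\bibitem{review} K. A. Bronnikov, N. O. Santos and A. Wang, arXiv:1901.06561.
\bibitem{MN} F. C. Mena and J. Nat\'ario, arXiv:0802.2615, Theorem 3.6.
\bibitem{stockum} W. J. van Stockum, Proc. Roy. Soc. Edinburgh {\bf 57}, 135 (1937).
\bibitem{BSM} W. B. Bonnor, N. O. Santos and M. A. H. MacCallum, Class. Quantum Grav. {\bf 15}, 357 (1998).
\bibitem{ivanov} B. V. Ivanov, gr-qc/0205023.
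\bibitem{celerier} M.-N. C\'el\'erier, arXiv:2210.14574.
\bibitem{ZB} M. \v{Z}ofka and J. Bi\v{c}\'ak, arXiv:0712.2144.
\bibitem{GP} J. B. Griffiths and J. Podolsk\'y, Phys. Rev. D {\bf 81}, 064015 (2010), arXiv:1002.4115.
\bibitem{brito} I. Brito, M. F. A. da Silva, F. C. Mena and N. O. Santos, arXiv:1212.5476.
\bibitem{philbin} T. G. Philbin, Class. Quantum Grav. {\bf 13}, 1217 (1996), gr-qc/9512029, and references therein.
\bibitem{BLSZ} J. Bi\v{c}\'ak, T. Ledvinka, B. G. Schmidt and M. \v{Z}ofka, Class. Quantum Grav. {\bf 21}, 1583 (2004), gr-qc/0403012. Their parameter $m$ is $2\sigma$.
\bibitem{RS} A. D. Rendall and B. G. Schmidt, Class. Quantum Grav. {\bf 8}, 985 (1991).
\bibitem{miranda} C. Miranda, Boll. Un. Mat. Ital. (2) {\bf 3}, 5 (1940); W. Kulpa, Amer. Math. Monthly {\bf 104}, 545 (1997).
\bibitem{JM} S. R. Jordan and J. D. McCrea, J. Phys. A {\bf 15}, 1807 (1982).
\end{thebibliography}

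\end{document}
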